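# A short proof of Tarasca's formula for the double-point divisor in genus six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarasca computed the class of the divisor in $\overline{\mathcal M}_{6,1}$ of pointed curves whose marked point maps to a double point of a plane sextic model. We give a short proof of his formula. The class is determined up to scale by families of curves that avoid the divisor. The scale is fixed by the 20 points in which a general curve of genus six meets the ten lines of the quintic del Pezzo surface.

## 1. Introduction

We work over $\mathbb C$, with rational divisor classes on the moduli stack. For $1\le i\le5$, the class $\delta_i$ corresponds to a separating node with the marked point on the side of genus $i$.

Let $\mathfrak D\subset\mathcal M_{6,1}$ be the set of $(C,p)$ for which there are a $\mathfrak g^2_6$, say $\ell=(L,V)$, and a point $x\ne p$ with
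$$\dim V(-p-x)=2.$$
Let $D$ be the reduced divisor formed by the codimension-one components of the closure of $\mathfrak D$ in $\overline{\mathcal M}_{6,1}$. As in [T, §§3.1–3.2], the cycle $\overline{\mathfrak D}{}^2_6$ is obtained by push-forward from the space of quadruples $(C,p,\ell,x)$. It counts each component of $D$ once for every pair $(\ell,x)$ over its general point.

**Theorem.** *We have $\overline{\mathfrak D}{}^2_6=2D$ and*
$$[D]=31\lambda+2\psi-4\delta_0-15\delta_1-26\delta_2-30\delta_3-27\delta_4-17\delta_5 .$$
*Hence*
$$[\overline{\mathfrak D}{}^2_6]=62\lambda+4\psi-8\delta_0-30\delta_1-52\delta_2-60\delta_3-54\delta_4-34\delta_5 .$$

### Previous work

The last formula is the main theorem of Tarasca [T, Theorem 1]. His proof is the only one I know of.

- It obtains the coefficients of $\lambda$ and $\delta_0$ from a Porteous computation on the universal space of linear series and Khosla's push-forward formula [K].
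- It obtains the coefficient of $\delta_1$ from enumerative formulas of Farkas [F], a second Porteous computation using Grothendieck–Riemann–Roch, and two base-point-freeness theorems proved for the purpose.
- It obtains the remaining coefficients from test families.

Jensen [J] introduced the divisor, described it by the ten lines on the quintic del Pezzo surface, and proved that it spans an extremal ray of the pseudoeffective cone.

### What is new

The new result is the proof, which dispenses with everything in the first two items above. Its key step is Lemma 2: on suitable degenerate curves, $D$ misses the elliptic tails, because the vanishing sequence $(2,4)$ of a pencil fits into the vanishing sequence $(3,4,6)$ of a net in only one way. This gives six of the eight equations needed, and the del Pezzo surface gives the other two. No linear series on a singular curve has to be counted. The proof also shows that Tarasca's cycle is twice the reduced divisor.

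The test families are known ones. The flag curves and genus-two tails are due to Eisenbud and Harris [EH87, EH89]. Flag curves and a point moving on an elliptic tail are also used in [T], and the del Pezzo pencil appears in [M, Lemma 3.1]. We neither use nor reprove the auxiliary theorems of [T] or its partial formula in genus $3s$.

### Standard facts used

**(A)** The classes $\lambda,\psi,\delta_0,\dots,\delta_5$ generate $\operatorname{Pic}_{\mathbb Q}\overline{\mathcal M}_{6,1}$ [AC]. We write
$$[D]=a\lambda+c\psi-\sum_{i=0}^5b_i\delta_i .$$

**(B)** A general curve of genus six has exactly five series $\mathfrak g^2_6$. A smooth curve of genus six has only finitely many series $\mathfrak g^1_4$ unless it is hyperelliptic, trigonal, bielliptic or a plane quintic (Martens–Mumford). These four loci have dimensions $11,13,10,12$. See [ACGH, IV.5 and V].

**(C)** On $\overline{\mathcal M}_{2,1}$ the classes $\psi,\lambda,\delta_1$ are independent, and $\delta_0=10\lambda-2\delta_1$. The closure $W$ of the locus of Weierstrass points is an irreducible divisor of class $3\psi-\lambda-\delta_1$ [EH87, §2].

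We also use the basic construction of limit linear series, recalled in §3.

## 2. The del Pezzo surface

**Lemma 1.** *We have $\overline{\mathfrak D}{}^2_6=2D$, and*
$$c=2,\qquad 6a+c=47b_0. \tag{1}$$

*Proof.* **Every component of $D$ dominates $\overline{\mathcal M}_6$.** Let $C$ be smooth and outside the four loci in (B). It has finitely many line bundles $A$ of degree 4 with $h^0\ge2$. By Serre duality it has finitely many $L$ of degree 6 with $h^0\ge3$. If $(C,p)\in\mathfrak D$, then $p+x\in|L\otimes A^{-1}|$ for one such pair. This system has at most one member, since $C$ is not hyperelliptic. So the fibre of $\mathfrak D$ over $C$ is finite. The part of $\mathfrak D$ over the four loci has dimension at most 14, while $\dim D=15=\dim\mathcal M_6$. The claim follows.

**An étale chart.** Let $S$ be the blow-up of $\mathbb P^2$ at four general points. Then $-K_S$ is very ample. Since $\mathrm{PGL}_3$ acts simply transitively on such quadruples of points, $H^0(T_S)=H^1(T_S)=0$.

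Let $U\subset|-2K_S|\cong\mathbb P^{15}$ be the open set of irreducible curves with at worst nodes. These are stable of genus six. For $C\in U$ we have $T_S(-C)\cong\Omega_S\otimes K_S$, so $H^1(T_S(-C))=H^1(T_S)^\vee=0$. Hence $H^0(T_S|_C)=0$, and the Kodaira–Spencer map
$$H^0(\mathcal O_C(C))\longrightarrow\operatorname{Ext}^1(\Omega_C,\mathcal O_C)$$
is injective. Both spaces have dimension 15, so $U\to\overline{\mathcal M}_6$ is étale.

**The general fibre** (compare [J, Proposition 3.2]). Let $\Lambda\subset S$ be the union of the ten lines. These are the exceptional curves $e_i$ and the transforms $e_{ij}$ of the lines through two of the four points. There are five blow-downs $S\to\mathbb P^2$. One contracts $e_1,\dots,e_4$, and the others contract $e_i,e_{jk},e_{jl},e_{kl}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Each line is contracted by exactly two of them.

A general $C\in U$ is general in moduli. It meets $\Lambda$ transversally in 20 distinct points, two on each line. Each blow-down maps $C$ to a sextic whose singularities are four ordinary nodes, the images of the contracted lines. The five resulting nets identify different sets of pairs of points. They are therefore distinct, and by (B) they are all the series $\mathfrak g^2_6$ on $C$.

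Thus the fibre of $D$ over $C$ is $C\cap\Lambda$, and each of its points arises from exactly two pairs $(\ell,x)$. Since every component of $D$ dominates $\overline{\mathcal M}_6$, this gives $\overline{\mathfrak D}{}^2_6=2D$. The general fibre of $D$ is reduced, so $20=c\deg K_C=10c$, and $c=2$.

**A pencil.** The universal curve $\{(C,p):C\in U,\ p\in C\}$ is étale over $\overline{\mathcal M}_{6,1}$. By the first step, every component of the preimage of $D$ in it dominates $U$. By the description of the general fibre, this preimage lies in the closed set $\{p\in\Lambda\}$.

A general pencil in $|-2K_S|$ has $4K_S^2=20$ base points, none on $\Lambda$. Its members are connected and have at worst one node. No node is separating, because $\omega_C=-K_S|_C$ is globally generated. So the pencil lies in $U$. Marking a base point gives a complete curve in $\overline{\mathcal M}_{6,1}$ disjoint from $D$.

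The total space of the pencil is $\mathbb P^2$ blown up at 24 points. It has $\chi(\mathcal O)=1$ and Euler number 27, and the marked section is a $(-1)$-curve. The nonzero degrees on the pencil are therefore
$$\lambda=\chi(\mathcal O)+5=6,\qquad \delta_0=27-2\cdot(-10)=47,\qquad\psi=1.$$
Hence $6a+c-47b_0=0$. ∎

## 3. The divisor misses elliptic tails

Call a nodal curve *good* if it consists of a tree of smooth rational curves with tails attached, each at one point, where each tail is

- a smooth elliptic curve, or
- an irreducible nodal cubic, or
- a smooth curve of genus two attached at a non-Weierstrass point.

Inserting a chain of rational curves at a separating node preserves this property.

We recall the construction of limit linear series; see [EH86, §2], and [EH87, §1] for components with nodes. Let $\mathcal X\to\operatorname{Spec}\mathbb C[[t]]$ be a smoothing of a good curve $X$, with $\mathcal X$ regular at the separating nodes. Let $(L,V)$ be a $\mathfrak g^r_d$ on the generic fibre.

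For each component $Y$ of $X$, the bundle $L$ has an extension $\mathcal L_Y$ of degree $d$ on $Y$ and degree 0 on the other components. It is invertible except possibly at the node of a cubic tail, on which it is torsion-free of rank one. The elements of $V$ with no pole along $Y$ restrict to an $(r+1)$-dimensional subspace of $H^0(Y,\mathcal L_Y|_Y)$, called the *$Y$-aspect*. Write $v^Y_0(y)<\dots<v^Y_r(y)\le d$ for its vanishing orders at a smooth point $y$ of $Y$. If two components $Y,Y'$ meet at $y$, then
$$v_i^Y(y)+v_{r-i}^{Y'}(y)\ge d\qquad(0\le i\le r). \tag{2}$$

**Lemma 2.** *Let $X_0$ be a good stable curve of genus six, viewed as a fibre of the universal curve $\overline{\mathcal M}_{6,1}\to\overline{\mathcal M}_6$. Let $E\subset X_0$ be a smooth elliptic tail. Then no point of $E$, including its attaching point, lies in $D$.*

*Proof.* Suppose some point of $E$ lies in $D$. It is then the stable limit of a smooth pointed curve $(C,p)$ over $\mathbb C((t))$ carrying a net $(L,V)$ and a point $x$ as in the definition of $\mathfrak D$. Put $A=L(-p-x)$. Then $(A,V(-p-x))$ is a $\mathfrak g^1_4$.

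Take the stable model of $(C,p)$ and resolve its singularities at the separating nodes. The special fibre $X$ is good, and $p$ specializes to a smooth point $p_0$ of $X$ on some component $Z$. There is a chain
$$E=Z_0,\ Z_1,\ \dots,\ Z_m=Z\qquad(m\ge0)$$
in which each $Z_j$ with $j\ge1$ is rational and contains exactly two nodes of $X$. Let $q_j$ be the node on $Z_j$ leading towards the part of genus five, and put $q=q_m$.

**Step 1. The $Z$-aspects of the pencil and the net vanish at $q$ to orders $(2,4)$ and $(3,4,6)$ respectively.**

This is the usual Brill–Noether count. Consider either series, so that $(r,d)=(1,4)$ or $(2,6)$. In both cases $N:=(r+1)(d-r)$ equals $6r$. For a component $Y$ of arithmetic genus $g_Y$, put
$$w_Y(y)=\sum_i\bigl(v_i^Y(y)-i\bigr),\qquad \rho_Y=N-rg_Y-\sum_y w_Y(y),$$
where $y$ runs over the separating nodes on $Y$. Each $\rho_Y$ is nonnegative:

- If $g_Y=0$, the Plücker formula says that the total weight of the aspect is $N$.
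- If $g_Y=1$, a torsion-free rank-one sheaf of degree at most 1 has $h^0\le1$. So $v^Y(y)\le(2,4)$, respectively $(3,4,6)$, term by term. Thus $\rho_Y\ge0$, with equality only for these sequences.
- If $g_Y=2$, then $(v_{r-1},v_r)\le(d-2,d)$. Equality in both entries would give $h^0(2y)=2$, which is excluded. So $v_{r-1}+v_r\le2d-3$. For $r=2$, Riemann–Roch also gives $v_0\le d-4$. In both cases $w_Y(y)\le N-2r$.

By (2), the two weights at a separating node add up to at least $N$. The number of components exceeds the number of separating nodes by one. Hence
$$\sum_Y\rho_Y\le N-6r=0.$$
So every $\rho_Y$ is zero and every inequality (2) is an equality. In particular, the $E$-aspect has the asserted orders at $q_0$.

These orders propagate along the chain. Let $j\ge1$. For dimension reasons, some nonzero section of the $Z_j$-aspect vanishes to order at least $v_i^{Z_j}(q_j)$ at $q_j$ and at least $v_{r-i}^{Z_j}(q_{j-1})$ at $q_{j-1}$. Thus
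$$v_i^{Z_j}(q_j)+v_{r-i}^{Z_j}(q_{j-1})\le d.$$
Since $\rho_{Z_j}=0$, the left sides add up to $(r+1)d$, so equality holds for each $i$. Together with equality in (2), this gives $v_i^{Z_j}(q_j)=v_i^{Z_{j-1}}(q_{j-1})$. Step 1 follows.

**Step 2. Comparing the two aspects.**

Let $\mathcal A_Z$ and $\mathcal L_Z$ be the extensions of $A$ and $L$ with their degree concentrated on $Z$. The inclusion $A\subset L$ is a rational section $\sigma$ of $\mathcal Hom(\mathcal A_Z,\mathcal L_Z)$. Multiply it by a power of $t$ so that it has neither a zero nor a pole along $Z$. By the definition of aspects, multiplication by $\sigma|_Z$ maps the $Z$-aspect of the pencil into that of the net.

Near $p_0$, the divisor of $\sigma$ is the sum of the closures of $p$ and $x$. So $\sigma|_Z$ is regular at $p_0$ and vanishes there.

Let $n=\operatorname{ord}_q(\sigma|_Z)$. By Step 1,
$$\{2+n,\,4+n\}\subset\{3,4,6\},$$
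which forces $n=2$. Let $s$ be a section in the aspect of the pencil vanishing to order 4 at $q$. Then $\sigma|_Z\cdot s$ is a nonzero section of a line bundle of degree 6 on $Z$. It vanishes to order 6 at $q$, and it also vanishes at $p_0\ne q$. This is impossible. ∎

## 4. Proof of the theorem

We apply Lemma 2 to three kinds of families. Boundary degrees are computed by the usual rule [HM, Chapter 3]. A node present in every fibre contributes the sum of the self-intersections of the two glued sections. A node appearing in a single fibre, at a smooth point of the total space, contributes 1.

**(i) A point moving on an elliptic tail.** Fix $E\subset X_0$ as in Lemma 2, with attaching point $q$, and let $p$ run over $E$. The varying part of this family is $E\times E$ blown up at $(q,q)$. The marked section and the attaching section both have self-intersection $-1$. The nonzero degrees are $\psi=1$, $\delta_1=-1$ and $\delta_5=1$. The family misses $D$, so
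$$c=b_5-b_1. \tag{3}$$

**(ii) Flag curves.** By a *leg of genus $h$* we mean a smooth elliptic curve if $h=1$, and a $\mathbb P^1$ carrying $h$ smooth elliptic tails if $h\ge2$. In the second case the leg is attached at a further point of the $\mathbb P^1$.

Fix $i\in\{1,2,3\}$. Along the four sections of the universal curve over $\overline{\mathcal M}_{0,4}$, attach fixed legs of genera $i,1,1,4-i$. Put $p$ at a fixed point of an elliptic component of the first leg. By Lemma 2, this family misses $D$.

The classes $\lambda,\psi,\delta_0$ have degree zero. The four sections have self-intersection $-1$ and give nodes of types $\delta_i,\delta_5,\delta_5,\delta_{i+2}$. The three degenerate fibres give nodes of types $\delta_{i+1},\delta_{i+1},\delta_4$. Hence
$$b_i+2b_5+b_{i+2}=2b_{i+1}+b_4.$$
Taking $i=3,2,1$ in turn, we get
$$b_3=3b_4-3b_5,\qquad b_2=6b_4-8b_5,\qquad b_1=10b_4-15b_5. \tag{4}$$

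**(iii) Tails of genus two.** Define $\gamma:\overline{\mathcal M}_{2,1}\to\overline{\mathcal M}_{6,1}$ by attaching a fixed leg of genus four, with $p$ on one of its elliptic tails. Then
$$\gamma^*\lambda=\lambda,\qquad\gamma^*\delta_0=\delta_0,\qquad\gamma^*\delta_5=\delta_1,\qquad\gamma^*\delta_4=-\psi,$$
and the other generators pull back to zero.

By Lemma 2, $\gamma^{-1}(D)$ contains no smooth curve marked at a non-Weierstrass point. Nor does it contain the marked $\mathbb P^1$ with two nodal cubic tails, which lies on both boundary divisors of $\overline{\mathcal M}_{2,1}$. So $\gamma^*D$ is a divisor supported on $W$, and $\gamma^*[D]=k[W]$ for some $k$. By (C),
$$(a-10b_0)\lambda+b_4\psi-(b_5-2b_0)\delta_1=k(3\psi-\lambda-\delta_1).$$
Therefore
$$a=10b_0-k,\qquad b_4=3k,\qquad b_5=2b_0+k. \tag{5}$$

**Solving.** Equations (3), (4) and (5) give $c=16b_5-10b_4=32b_0-14k$. Equations (1) and (5) give $c=47b_0-6a=6k-13b_0$. Since $c=2$, we have
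$$16b_0-7k=1,\qquad 6k-13b_0=2.$$
Thus $b_0=4$ and $k=9$. Now (5) gives $a=31$, $b_4=27$ and $b_5=17$, and (4) gives $b_3=30$, $b_2=26$ and $b_1=15$. This is the stated class of $D$. By Lemma 1, $\overline{\mathfrak D}{}^2_6=2D$. ∎
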